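\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Translation lengths by cancellation in pairs]{Translation lengths of random isometries of hyperbolic and Teichm\"uller spaces by cancellation in pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
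We give a short proof of the theorems of Baik, Choi and Kim on non-elementary random walks on Gromov hyperbolic spaces and Teichm\"uller spaces. These state that translation lengths almost surely grow at least linearly, with no moment assumption, and that they grow at the rate of the drift when the first moment is finite. We write the random word around a circle and cancel badly aligned Schottky letters in pairs. The outcome is recorded by a string of brackets, and a union bound over these strings shows that few letters are cancelled.

The argument uses neither pivoting nor convergence of the walk to a boundary. It applies unchanged to Teichm\"uller space, where its geometric hypotheses follow from Minsky's contraction theorem.

\noindent{\bf Keywords.} Random walk, translation length, Gromov hyperbolic space, Teichm\"uller space, Schottky set

\noindent{\bf MSC classes:} 20F67, 30F60, 60G50
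\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper $(X,d)$ is a Gromov hyperbolic space, or the Teichm\"uller space $\T(S)$ of a closed orientable surface $S$ of genus at least two with its Teichm\"uller metric. In the first case $G$ is a countable group of isometries of $X$, and in the second it is the mapping class group $\Mod(S)$. Two hyperbolic isometries (respectively, two pseudo-Anosov classes) are \emph{independent} if they have no common fixed point in $\partial X$ (respectively, in $\PMF$). A probability measure $\mu$ on $G$ is \emph{non-elementary} if the semigroup generated by $\supp\mu$ contains such a pair. We write $\w_n=g_1\cdots g_n$ for the random walk with independent steps of law $\mu$, and $\tau(g)=\lim_k d(o,g^ko)/k$ for the translation length of $g$, where $o\in X$ is a basepoint.

When $\mu$ has finite first moment, that is $\E\, d(o,g_1o)<\infty$, Kingman's theorem \cite{Kin68} says that $d(o,\w_no)/n$ converges almost surely to a finite constant $\lambda$, the \emph{drift}. Translation length is not subadditive, so its growth needs a separate argument. Maher and Tiozzo obtained growth in probability.

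\begin{thm}[{\cite[Theorems 1.2 and 1.4]{MT18}}]\label{thm:MT}
Let $X$ be a separable geodesic hyperbolic space and let $\mu$ be non-elementary. For some $c>0$, one has $\liminf_n d(o,\w_no)/n\ge c$ almost surely, and $\Prob(\tau(\w_n)\le cn)\to0$.
\end{thm}

They also proved almost sure linear growth of $\tau(\w_n)$ when $\mu$ has bounded support. Baik, Choi and Kim \cite{BCK} removed this assumption in the first of their two main theorems.

\begin{restatable}{theorem}{thmHyp}\label{thm:A}
Let $\mu$ be a non-elementary probability measure on a countable group of isometries of a Gromov hyperbolic space. There is a constant $\mathcal L>0$ such that, almost surely, $\tau(\w_n)\ge\mathcal Ln$ for all but finitely many $n$. If $\mu$ has finite first moment, then $\tau(\w_n)/n\to\lambda$ almost surely.
\end{restatable}

Applied to the curve complex \cite{MM99} and the free factor complex \cite{BF14}, this shows that non-elementary random walks on $\Mod(S)$ and $\Out(F_n)$ are almost surely eventually pseudo-Anosov and fully irreducible, respectively.

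Teichm\"uller space is not Gromov hyperbolic. There, Dahmani and Horbez \cite{DH18} proved that $\tau(\w_n)/n\to\lambda$ under a second moment assumption. The other main theorem of \cite{BCK} needs only a first moment.

\begin{restatable}{theorem}{thmTeich}\label{thm:B}
Let $\mu$ be a non-elementary probability measure on $\Mod(S)$, acting on $\T(S)$ with the Teichm\"uller metric. There is a constant $\mathcal L>0$ such that, almost surely, $\tau(\w_n)\ge\mathcal Ln$ for all but finitely many $n$. If $\mu$ has finite first moment for this metric, then $\lambda>0$ and $\tau(\w_n)/n\to\lambda$ almost surely.
\end{restatable}

Our purpose is to give a simpler proof of both theorems. The earlier proofs of the full statements that we know rest on \emph{pivoting}: one finds times at which the path makes lasting progress, and shows that the steps there can be altered without changing those times. In \cite{BCK} the times come from the ergodic theorem and from boundary convergence \cite{KM96,MT18}, and Teichm\"uller space is treated by a second argument based on Rafi's work \cite{Raf14}. Gou\"ezel \cite{Gou22} constructed pivotal times inductively, without boundary theory, to bound displacements. His construction remains the tool in recent work such as \cite{FT26,Pen26}. Choi \cite{Cho21,ChoI,ChoII} extended it to Teichm\"uller space and to spaces with contracting isometries, derived deviation inequalities from it, and applied these to the two halves of $\w_n$ to bound $\tau(\w_n)$.

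The paper \cite{ChoII} is the closest to ours. It proves more than Theorems \ref{thm:A} and \ref{thm:B}, including exponential bounds at every rate below the drift, and we do not reprove those refinements. It also notes that, under a first moment assumption, one can compare translation length with displacement by the method of Benoist and Quint \cite{BQ16}.

Our argument imitates cyclic reduction in a free group. Written around a circle, $\w_n$ contains a linear number $m$ of copies of a fixed long isometry, each placed at random in one of $N$ ways. Whenever two neighbouring copies are badly aligned, we cancel \emph{both}. Each cancellation then involves two random choices on which no earlier cancellation depends, so a given pattern of $k$ cancellations has probability at most $(2/N)^k$. There are at most $3^m$ patterns, because a pattern is a string of brackets. For large $N$, most copies therefore survive. The survivors are aligned all the way around the circle, which bounds the translation length directly. This count, Lemma \ref{lem:cancel}, replaces the pivotal times, the deviation inequalities and the passage from displacement to translation length.

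Several ingredients are borrowed. The use of Schottky sets comes from Boulanger, Mathieu, Sert and Sisto \cite{BMSS23}. Freezing all steps except the Schottky letters is the model of \cite[Section 4.1]{Gou22}. Lemma \ref{lem:pingpong} is a form of the classical local-to-global principle (compare \cite[Lemma 3.7]{Gou22}), with an alignment condition like the one in \cite[Section 2.1]{ChoII}. Requiring hyperbolicity only along chosen axes follows Sisto \cite{Sis18} and Choi \cite{ChoI}. Bracket strings are the classical way to count trivial words in a free group. What we believe to be new is their use in place of pivoting.

Apart from textbook facts, we quote only Kingman's theorem, which defines $\lambda$, and Minsky's contraction theorem \cite{Min96}. In particular, we do not use Theorem \ref{thm:MT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gromov products}

Let $G$ act by isometries on a metric space $X$ with basepoint $o$. We write
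\[
|x|:=d(o,x),\qquad (x,y):=\tfrac12\big(|x|+|y|-d(x,y)\big).
\]
Inside these two symbols, an element $g\in G$ stands for the point $go$. Expanding the definition gives
\begin{equation}\label{eqn:identities}
|gx|=|g|+|x|-2(g^{-1},x),\qquad (gx,g)=|g|-(g^{-1},x),
\end{equation}
and the triangle inequality gives
\begin{equation}\label{eqn:triangle}
0\le(x,y)\le|x|,\qquad (gx,gy)\ge(x,y)-|g|.
\end{equation}
The translation length satisfies $\tau(g)=\lim_k|g^kx|/k$ for every $x\in X$. It is invariant under conjugation and is at most $|g|$.

\subsection{Admissible pairs of isometries}

The following definition contains all the geometry that the probabilistic argument needs.

\begin{definition}\label{dfn:admissible}
Two elements $f,h\in G$ form an \emph{admissible pair} if $\tau(f)>0$ and the following hold.
\begin{enumerate}
\item[(H1)] There is $\delta\ge0$ such that, for all $x,y\in X$ and $k\in\Z$,
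\[
(x,f^k)\ge\min\{(x,y),(y,f^k)\}-\delta .
\]
\item[(H2)] For each $j\ge1$, we have $\sup_{k\in\Z}\,(h^jf^k,f^k)<\infty$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:hypAdmissible}
Independent hyperbolic isometries $f,h$ of a Gromov hyperbolic space form an admissible pair.
\end{lem}

\begin{proof}
Condition (H1) is a special case of the inequality that defines hyperbolicity. We recall the following standard facts \cite[Chapters 3 and 6]{DSU17}. A hyperbolic isometry $f$ has $\tau(f)>0$, and $f^ko$ converges to its fixed points $f^\pm\in\partial X$ as $k\to\pm\infty$. Its nonzero powers fix no other boundary point. Two sequences with distinct limits in $\partial X$ have bounded Gromov products. By independence $h^jf^+\ne f^+$ and $h^jf^-\ne f^-$, so (H2) follows.
\end{proof}

\section{Random walks on hyperbolic spaces}\label{sec:walks}

In this section we assume only that $G$ acts by isometries on a metric space $X$, and that the semigroup generated by $\supp\mu$ contains an admissible pair $f,h$. The results will thus apply to Teichm\"uller space as well.

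\subsection{Ingredients for cancellation}\label{subsec:ingredients}

Fix $0<\epsilon\le1/2$. Choose a positive integer $N$ with $3(2/N)^{\epsilon/2}\le1/2$, and put
\[
C:=\delta+\max_{0<j<N}\Big(|h^j|+\sup_{k\in\Z}\,(h^jf^k,f^k)\Big).
\]
Then choose a positive integer $K\ge4C/\epsilon$ so large that
\[
a:=f^K\quad\text{satisfies}\quad|a|\ge6C+1.
\]
Our Schottky letters are
\[
s(j):=h^j\,a\,h^{N-j},\qquad j=1,\dots,N.
\]
They are distinct. Otherwise $a$ commutes with some $u=h^j$, $0<j<N$. Then $(ua,a)=(au,a)\ge|a|-|u|$ by \eqref{eqn:identities} and \eqref{eqn:triangle}, which forces $|a|\le C$.

The next definition expresses that the two copies of $a$ in the word $ava$ are aligned.

\begin{definition}
An element $v\in G$ is \emph{good} if
\[
(v,a^{-1})\le C\quad\text{and}\quad(v^{-1}a^{-1},a)\le C,
\]
and \emph{bad} otherwise.
\end{definition}

\begin{lem}\label{lem:schottky}
Let $w\in G$, and let $\xi,\xi'$ be independent and uniform in $\{1,\dots,N\}$. Then $v=h^{N-\xi}wh^{\xi'}$ is bad with probability at most $2/N$.
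\end{lem}

\begin{proof}
Fix $x\in X$ and $k\in\Z$. We claim that among any $N$ consecutive integers $j$, at most one satisfies $(h^jx,f^k)>C$. If two do, there are $y\in X$ and $u=h^l$, $0<l<N$, with $(y,f^k)>C$ and $(uy,f^k)>C$. By \eqref{eqn:triangle} we have $(uf^k,uy)>C-|u|$. Then (H1) gives $(uf^k,f^k)>C-|u|-\delta$, contrary to the choice of $C$.

By the claim, for each value of $\xi'$ the inequality $(v,a^{-1})\le C$ fails for at most one value of $\xi$. Since $v^{-1}a^{-1}=h^{-\xi'}w^{-1}h^{\xi-N}a^{-1}$, for each value of $\xi$ the inequality $(v^{-1}a^{-1},a)\le C$ fails for at most one value of $\xi'$.
\end{proof}

\begin{lem}\label{lem:pingpong}
If $v_1,\dots,v_r$ are good, then
\[
\tau(av_1av_2\cdots av_r)\ \ge\ \sum_{l=1}^r\big(|av_l|-4C\big)\ \ge\ r.
\]
\end{lem}

\begin{proof}
Let $U:=\{x\in X:(x,a)>2C\}$, which contains $ao$. Let $g=av$ with $v$ good. By \eqref{eqn:identities} and \eqref{eqn:triangle},
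\begin{equation}\label{eqn:long}
|g|\ge(g,a)=|a|-(a^{-1},v)\ge5C+1.
\end{equation}
This gives the second inequality of the lemma. For $x\in U$, condition (H1) and $\delta\le C$ give
\[
\min\{(g^{-1},x),(x,a)\}\le(g^{-1},a)+\delta\le2C,
\]
so $(g^{-1},x)\le2C$. Hence, by \eqref{eqn:identities},
\[
|gx|\ge|x|+|g|-4C\quad\text{and}\quad(gx,g)\ge|g|-2C\ge3C+1.
\]
The last inequality, \eqref{eqn:long} and (H1) yield $(gx,a)\ge3C+1-\delta>2C$.

Thus each $av_l$ maps $U$ into itself, and increases $|x|$ by at least $|av_l|-4C$ for every $x\in U$. Applying the powers of $av_1\cdots av_r$ to a point of $U$ proves the first inequality.
\end{proof}

\subsection{Cancellation in pairs}

Fix arbitrary elements $w_0,\dots,w_m\in G$, let $\xi_1,\dots,\xi_m$ be independent and uniform in $\{1,\dots,N\}$, and write the word
\begin{equation}\label{eqn:word}
w_0\,s(\xi_1)\,w_1\,s(\xi_2)\cdots s(\xi_m)\,w_m
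\end{equation}
around a circle, so that $w_m$ is followed by $w_0$. We call the factor $a$ of $s(\xi_i)=h^{\xi_i}ah^{N-\xi_i}$ the \emph{site} $i$. For distinct sites $i$ and $j$, let $v_{ij}$ be the product of everything strictly between them, read forwards from $i$ to $j$. Then
\begin{equation}\label{eqn:between}
v_{ij}=h^{N-\xi_i}\,w_{ij}\,h^{\xi_j},
\end{equation}
where $w_{ij}$ depends only on the variables $\xi_l$ of the sites strictly between $i$ and $j$.

At the start all sites are \emph{alive}. We repeat the following step for as long as possible.
\begin{quote}
Find distinct living sites $i,j$ such that $j$ is the next living site after $i$ on the circle and $v_{ij}$ is bad, taking the least such $i$. \emph{Cancel} the pair $i\to j$: both sites cease to be alive.
\end{quote}
Cancelling changes only the status of the two sites. The word and the elements $v_{ij}$ stay the same.

\begin{lem}\label{lem:cancel}
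The probability that more than $\epsilon m$ sites are cancelled is at most $2^{-m}$.
\end{lem}

\begin{proof}
When $i\to j$ is cancelled, label $i$ with an opening bracket and $j$ with a closing bracket. At the end, label the survivors with a dot. For example, if $m=8$ and the pairs $3\to4$, $2\to5$, $8\to1$ are cancelled, the labelling is
\[
]\quad[\quad[\quad]\quad]\quad\bullet\quad\bullet\quad[
\]

The labelling determines the cancelled pairs. Indeed, at every stage the labels between two consecutive living sites form a well-formed string of brackets, since a cancellation merges three such strings $P,Q,R$ into $P\,[\,Q\,]\,R$. So if $i\to j$ is cancelled, then $j$ is the first site at which the brackets read forwards from $i$ balance.

Now fix a labelling that can occur, with $k$ pairs. Choose one outcome that produces it, and list the pairs $i_1\to j_1,\dots,i_k\to j_k$ in the order in which that outcome cancels them. This list is no longer random. Every outcome with the given labelling belongs to all the events
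\[
B_t:=\{v_{i_tj_t}\text{ is bad}\},\qquad t=1,\dots,k.
\]
Each site strictly between $i_t$ and $j_t$ belongs to an earlier pair in the list. By \eqref{eqn:between}, the variables $\xi_l$ of the first $t-1$ pairs therefore determine $B_1,\dots,B_{t-1}$ and $w_{i_tj_t}$. Given these variables, $\xi_{i_t}$ and $\xi_{j_t}$ are still independent and uniform, so $B_t$ has conditional probability at most $2/N$ by Lemma \ref{lem:schottky}. Hence the labelling has probability at most $(2/N)^k$.

There are at most $3^m$ labellings. Those with $k>\epsilon m/2$ thus have total probability at most $3^m(2/N)^{\epsilon m/2}\le2^{-m}$.
\end{proof}

\subsection{Translation lengths along the random walk}

\begin{prop}\label{prop:main}
Suppose that the semigroup generated by $\supp\mu$ contains an admissible pair. Then there is $\mathcal L>0$ such that, almost surely, $\tau(\w_n)\ge\mathcal Ln$ for all large $n$. If $\mu$ has finite first moment, then $\tau(\w_n)/n\to\lambda$ almost surely, and in particular $\lambda>0$.
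\end{prop}

\begin{proof}
Fix $\epsilon$ and the constants of Section \ref{subsec:ingredients}. Spell $f$ and $h$ as words in $\supp\mu$. This spells $s(1),\dots,s(N)$ as $N$ distinct words that are rearrangements of one another. They therefore have the same length $L\ge K$ and the same positive $\mu^{\otimes L}$-probability.

Cut the sequence of steps $g_1,g_2,\dots$ into consecutive blocks of length $L$, and call a block \emph{marked} if it is one of these $N$ words. Blocks are marked independently, with some probability $p>0$. Let $m=m(n)$ be the number of marked blocks among the first $\lfloor n/L\rfloor$, and let $t_i$ be the number of steps that precede the $i$-th marked block. By the strong law of large numbers, almost surely
\begin{equation}\label{eqn:lln}
m(n)/n\to p/L\quad\text{and}\quad t_i/i\to L/p.
\end{equation}

Fix $n$. Condition on which of the first $\lfloor n/L\rfloor$ blocks are marked, and on all the steps up to time $n$ outside those marked blocks. Then $\w_n$ is a random word of the form \eqref{eqn:word}. Let $E_n$ be the event that more than $\epsilon m$ of its sites are cancelled. By Lemma \ref{lem:cancel},
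\begin{equation}\label{eqn:En}
\Prob(E_n)\le\E\big[2^{-m}\big]=(1-p/2)^{\lfloor n/L\rfloor}.
\end{equation}
By the Borel--Cantelli lemma, almost surely only finitely many $E_n$ occur.

Take a sample path with this property and with \eqref{eqn:lln}, and let $n$ be large. The number $r$ of survivors satisfies $r\ge m/2\ge2$, and the first survivor $i$ satisfies $i\le\epsilon m+1$. The part of the word before site $i$ is $q:=\w_{t_i}h^{\xi_i}$. Reading the circle from site $i$ gives
\[
q^{-1}\w_nq=av_1av_2\cdots av_r,
\]
where $v_1,\dots,v_r$ are the products between consecutive survivors. They are good, because the procedure has stopped. Lemma \ref{lem:pingpong} now gives
\begin{equation}\label{eqn:final}
\tau(\w_n)\ge\sum_{l=1}^r\big(|av_l|-4C\big)\ge r\ge m/2.
\end{equation}
Taking $\epsilon=1/2$, we obtain the first assertion with $\mathcal L=p/(3L)$.

Now let $\mu$ have finite first moment, and assume also that $|\w_n|/n\to\lambda$ along our sample path. We have $\sum_l|av_l|\ge|q^{-1}\w_nq|\ge|\w_n|-2|q|$ and $4Cr\le4Cn/L\le\epsilon n$. So \eqref{eqn:final} gives
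\[
\tau(\w_n)\ge|\w_n|-2|\w_{t_i}|-2N|h|-\epsilon n.
\]
By \eqref{eqn:lln}, $t_i\le t_{\lfloor\epsilon m\rfloor+1}\le2\epsilon n$ for large $n$. Hence
\[
|\w_{t_i}|\le\max_{t\le2\epsilon n}|\w_t|\le2\epsilon\lambda n+o(n),
\]
and so $\liminf_n\tau(\w_n)/n\ge\lambda-4\epsilon\lambda-\epsilon$ almost surely. Let $\epsilon\to0$ along a sequence. Since $\tau(\w_n)\le|\w_n|$, the second assertion follows.
\end{proof}

\begin{remark}
Since $m$ is binomial, \eqref{eqn:En} and \eqref{eqn:final} also show that $\Prob(\tau(\w_n)<\mathcal Ln)$ decays exponentially, with no moment assumption.
\end{remark}

\thmHyp*

\begin{proof}
Combine Lemma \ref{lem:hypAdmissible} with Proposition \ref{prop:main}.
\end{proof}

\section{The geometry of Teichm\"uller space along an axis}\label{sec:teich}

\subsection{Basic facts}

From now on $X=\T(S)$ and $G=\Mod(S)$. We use the following classical facts \cite{Ber78,FM12,FLP79}. The space $X$ is geodesic, and $\{g\in G:|g|\le R\}$ is finite for every $R$. A pseudo-Anosov class $f$ has exactly two fixed points in $\PMF$, and its nonzero powers are pseudo-Anosov with the same fixed points. It preserves a bi-infinite geodesic $\Gamma\subseteq X$, its \emph{axis}, and translates along it by $\tau(f)>0$. In particular, $\Gamma$ has compact image in moduli space, so the following theorem applies to it.

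\begin{thm}[{\cite[Contraction Theorem]{Min96}}]\label{thm:minsky}
Let $\Gamma$ be a bi-infinite geodesic in $\T(S)$ whose image in moduli space lies in a compact set. For each $x\in\T(S)$, let $\pi x$ be a point of $\Gamma$ closest to $x$. There is $b>0$ such that $d(\pi x,\pi y)\le b$ whenever $d(x,y)<d(x,\Gamma)$.
\end{thm}

\subsection{Distances and projections}

Let $\Gamma$, $\pi$ and $b$ be as in Theorem \ref{thm:minsky}. The next lemma is a well-known consequence of contraction (compare \cite[Section 2]{ACT15}). We include its proof.

\begin{lem}\label{lem:projection}
If $d(\pi x,\pi y)>8b$, or if $y\in\Gamma$, then
\[
0\le d(x,\Gamma)+d(\pi x,\pi y)+d(y,\Gamma)-d(x,y)\le44b.
\]
\end{lem}

\begin{proof}
Put $D=d(\pi x,\pi y)$. The lower bound is the triangle inequality, and holds for all $x,y$.

We first show that $D\le8b$ whenever the geodesic $[x,y]$ stays at distance at least $3b$ from $\Gamma$. By the lower bound, $[x,y]$ can be cut into an initial piece of length at most $d(x,\Gamma)-b$, a final piece of length at most $d(y,\Gamma)-b$, and at most $D/(2b)+2$ pieces of length at most $2b$. Theorem \ref{thm:minsky} applies to the endpoints of each piece. Hence $D\le D/2+4b$, as required.

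Suppose that $D>8b$. Then $[x,y]$ meets the closed $3b$-neighbourhood of $\Gamma$. Let $x'$ and $y'$ be its first and last points in that neighbourhood. Either $x'=x$ or the previous paragraph applies to $[x,x']$, so $d(x',\pi x)\le3b+8b$. Likewise $d(y',\pi y)\le11b$. Therefore
\[
\begin{aligned}
d(x,y)&=d(x,x')+d(x',y')+d(y',y)\\
&\ge\big(d(x,\Gamma)-11b\big)+(D-22b)+\big(d(y,\Gamma)-11b\big).
\end{aligned}
\]
In the remaining case $y\in\Gamma$ and $D\le8b$, and it suffices to note that $d(x,y)\ge d(x,\Gamma)$.
\end{proof}

\section{Random walks on Teichm\"uller space}\label{sec:teichWalks}

It remains to check Definition \ref{dfn:admissible}.

\begin{lem}\label{lem:teichAdmissible}
Let $f,h$ be independent pseudo-Anosov classes, and let the basepoint $o$ lie on the axis $\Gamma$ of $f$. Then $f,h$ form an admissible pair.
\end{lem}

\begin{proof}
We begin with (H1). Applying Lemma \ref{lem:projection} to the three distances in the definition of $(x,y)$ gives
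\[
|(x,y)-(\pi x,\pi y)|\le44b\qquad\text{if }d(\pi x,\pi y)>8b\text{ or }y\in\Gamma.
\]
Let $x,y\in X$ and $z=f^ko\in\Gamma$. If $d(\pi x,\pi y)\le8b$, then
\[
(x,z)\ge(\pi x,z)-44b\ge(\pi y,z)-52b\ge(y,z)-96b.
\]
Otherwise, since the line $\Gamma$ is $0$-hyperbolic,
\[
(x,z)\ge\min\{(\pi x,\pi y),(\pi y,z)\}-44b\ge\min\{(x,y),(y,z)\}-88b.
\]
So (H1) holds with $\delta=96b$.

Suppose that (H2) fails for $u=h^j$. After replacing $f$ by $f^{-1}$ if necessary, $(uf^k,f^k)$ is unbounded for $k\ge0$. Given $i\ge0$, choose $k\ge i$ with $(uf^k,f^k)\ge|f^i|$. As $o\in\Gamma$, we have $(f^k,f^i)=|f^i|$. Using (H1), then \eqref{eqn:triangle}, and then (H1) again, we obtain
\[
\begin{aligned}
(uf^k,f^i)&\ge|f^i|-\delta,\\
(f^k,u^{-1}f^i)&\ge|f^i|-\delta-|u|,\\
(u^{-1}f^i,f^i)&\ge|f^i|-2\delta-|u|.
\end{aligned}
\]
It follows that, for every $i\ge0$,
\[
|f^{-i}uf^i|=|u^{-1}f^i|+|f^i|-2(u^{-1}f^i,f^i)\le3|u|+4\delta.
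\]
Hence two of the elements $f^{-i}uf^i$ coincide, and $u$ commutes with a nonzero power of $f$. Then $u$ permutes the two fixed points of $f$ in $\PMF$, so $u^2=h^{2j}$ fixes them. This contradicts independence.
\end{proof}

\thmTeich*

\begin{proof}
Choose independent pseudo-Anosov classes $f,h$ in the semigroup generated by $\supp\mu$. Translation lengths, the drift and the finiteness of the first moment do not depend on the basepoint, so we may place it on the axis of $f$. Now combine Lemma \ref{lem:teichAdmissible} with Proposition \ref{prop:main}.
\end{proof}

\end{document}
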